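\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bip}{Bip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title[A universal action limit]{A universal action limit for projective planes, generalized polygons and algebraic Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph limits, action convergence, projective plane, Gauss sum}
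\subjclass[2020]{05C50, 51E12, 11T24}

\begin{document}

\begin{abstract}
We determine the action limits of several classical families of algebraic graphs at the scale of their second eigenvalue. After the trivial eigenvalues are removed, the incidence graphs of the planes ${\rm PG}(2,q)$ converge along all prime powers, and we identify the limit. This answers a question of Backhausz and Szegedy. The symplectic quadrangles and the split Cayley hexagons have the same limit. It is the bipartite double of an explicit operator $W$, which is itself the limit of Paley graphs, polarity graphs, finite unit distance graphs and Sylvester--Hadamard matrices. More generally, we obtain $W$ as the limit of convolution operators whose eigenvalues are quasirandom in the sense of the Gowers norms. We compute all profiles of $W$. They are subject to no constraint other than symmetry and Bessel's inequality, so $W$ weakly contains every self-adjoint contraction that annihilates the constants.
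\end{abstract}

\maketitle

\section{Introduction}

A basic question about a pseudorandom graph is this: {\it Apart from the second eigenvalue, what restricts the way its edges are distributed among large sets of vertices?} Action convergence, introduced by Backhausz and Szegedy \cite{BS}, gives the question a precise form. The $k$-profile $\mathcal S_k(A)$ of an operator $A$ on a probability space is the set of joint distributions of $(v,vA)$, where $v$ runs through the functions with values in $[-1,1]^k$. A sequence of operators converges if all of its profiles converge.

If the nontrivial eigenvalues of a graph are small compared to its degree, then its normalized adjacency operator is close to that of a complete or a complete bipartite graph. The interesting information is on a finer scale. For a connected $d$-regular graph $\Gamma$ we define the {\bf fluctuation operator} $B(\Gamma)$ by replacing the eigenvalues $\pm d$ of the adjacency matrix with $0$ and then dividing by the operator norm. The last example in \cite{BS} is the incidence graph of the projective plane over $\F_q$, and it ends with an open problem \cite[Section 12.5]{BS}. The problem is to decide whether the fluctuation operators of these graphs converge and, if they do, to find the limit. (The operator $B_q'$ considered there differs from ours by the factor $q/(q+1)$.)

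{\it We show that the limit exists, that many other algebraic graphs share it, and that it is the largest operator which the norm bound allows.}

The limit is easy to write down. Consider $\{-1,1\}^{\mathbb N}$ with the uniform measure and the Walsh functions $w_J(x)=\prod_{j\in J}x_j$. Choose independent uniform signs $\epsilon_J$ for the finite nonempty sets $J\subset\mathbb N$, and let
\begin{equation}\label{defW}
1W=0,\qquad w_JW=\epsilon_Jw_J .
\end{equation}
We will see that the closures of the profiles of $W$ are almost surely independent of the signs. We fix such a typical choice. For a contraction $U:L^2(\Omega_1)\to L^2(\Omega_2)$, its {\bf bipartite double} $\Bip(U)$ is the operator $(f,g)\mapsto(gU^*,fU)$ on the disjoint union of $\Omega_1$ and $\Omega_2$, where each part has weight $1/2$.

Let $\Gamma_1(q),\Gamma_2(q),\Gamma_3(q)$ denote the incidence graphs of the projective plane, the symplectic generalized quadrangle and the split Cayley generalized hexagon over $\F_q$. They are $(q+1)$-regular graphs of girth $6,8,12$ with the smallest possible number of vertices.

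\begin{theorem}\label{thmpoly} {\bf (Planes and polygons)} For $\kappa=1,2,3$ the operators $B(\Gamma_\kappa(q))$ action converge to $\Bip(W)$ as the prime power $q$ goes to infinity.
\end{theorem}

\begin{theorem}\label{thmex} {\bf (Non-bipartite families)} The fluctuation operators of the following graphs action converge to $W$: the Paley graphs, the Erd\H os--R\'enyi polarity graphs, and the unit distance graphs on $\F_p^2$ with $p$ an odd prime. The same holds for the Sylvester--Hadamard matrices $2^{-r/2}((-1)^{x\cdot y})_{x,y\in\F_2^r}$.
\end{theorem}

Theorem \ref{thmex} comes from a general statement, Theorem \ref{thmconv}. Informally, a normalized sequence of symmetric convolution operators converges to $W$ if its eigenvalues fill both ends of $[-1,1]$ and look independent along parallelepipeds in the dual group. The quadrangles and hexagons are treated through quotients on which several convolution operators act simultaneously.

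The profiles of the limit have a closed form. We write $\preceq$ for the positive semidefinite order.

\begin{theorem}\label{thmW} {\bf (Profiles of the limit)} Almost surely the following holds for every $k$. The closure of $\mathcal S_k(W)$ consists of the distributions of all square integrable pairs $(X,Y)$ with values in $[-1,1]^k\times\R^k$ such that
\begin{equation}\label{condC}
\E Y=0,\qquad \Cov(Y)\preceq\Cov(X),\qquad \Cov(X,Y)=\Cov(Y,X).
\end{equation}
In particular, every self-adjoint contraction $A$ with $1A=0$ is weakly contained in $W$.
\end{theorem}

There is a similar description for $\Bip(W)$, given by (\ref{condB}) below. Thus for these graphs the answer to our opening question is that there is no further restriction. For example, every centered distribution of variance at most $\alpha(1-\alpha)$ is the limit of the normalized line intersection numbers of point sets of density $\alpha$ in ${\rm PG}(2,q)$ (Corollary \ref{corint}).

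\noindent{\bf Almost eigenvectors:}~Backhausz and Szegedy \cite{BS2} proved that the almost eigenvectors of random regular graphs have approximately Gaussian entry distributions. The graphs in Theorem \ref{thmex} are at the opposite extreme. Every finite orthonormal system of centered random variables is the limiting joint entry distribution of a system of almost eigenvectors. Their eigenvalues can be prescribed freely in the limiting spectrum (Theorem \ref{thmeig}). A random matrix with the spectrum of a Paley graph does not converge to $W$ (Remark \ref{remrandom}).

\noindent{\bf Earlier work:}~Limit objects for action convergence were constructed in \cite{BS} and studied further by Hru\v skov\'a \cite{Hr}. The graphs $\Gamma_1(q)$ were recently investigated in logarithmic convergence \cite{BFHL}, which is a different notion based on homomorphism counts. We know of no earlier answer to the problem in \cite{BS}. Several known results concern one particular feature of a pair $(v,vA)$. Spencer \cite{Sp} proved that projective planes have discrepancy $O(\sqrt q)$, and Nagy and Weiner \cite{NW} studied how balanced line intersection numbers can be. Schmidt \cite{Sch} proved the Patterson--Wiedemann conjecture, which produces sign vectors with an almost flat Walsh transform. Ultraflat polynomials \cite{Kah,OAI} are analogues of this on the circle. These flatness and discrepancy results are uniform estimates, and they do not follow from our distributional ones. On the other hand, we determine all possible joint distributions for any number of functions.

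\noindent{\bf Method:}~We first realize an arbitrary orthonormal system by functions on a Boolean cube with disjoint Walsh spectra. We then pull these functions back to the given group, using characters chosen so that all the relevant eigenvalues are close to prescribed values. The cube functions are assembled from linear images of one function, in the spirit of the Maiorana--McFarland construction \cite{McF}. The gluing that we use for this resembles partite amalgamation \cite{NR} and the moving pointer in coherent state exchange \cite{LTW}. The idea of choosing characters whose Gauss sums point in a prescribed direction appears in \cite{Sch}. The arithmetic input consists of theorems of Weil, of Katz \cite{K88,K90}, and of Fouvry, Kowalski and Michel \cite{FKM}.

\section{Profiles of contractions}

All operators in this paper are real and bounded on $L^2$, so they are $P$-operators in the sense of \cite{BS}. They act from the right, and they act coordinatewise on vector valued functions. Finite sets carry the uniform measure. The distribution of a function $F$ is denoted by $\D(F)$. Thus
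$$\mathcal S_k(A)=\{\D(v,vA)~:~v:\Omega\to[-1,1]^k\text{ is measurable}\}.$$
Sets of measures are compared in the Hausdorff distance $d_H$ coming from the L\'evy--Prokhorov metric. A sequence $A_n$ action converges to $A$ if $d_H(\mathcal S_k(A_n),\mathcal S_k(A))\to0$ for every $k$. An operator $A$ is weakly contained in $A'$ if each $\mathcal S_k(A)$ is in the closure of $\mathcal S_k(A')$. Perturbations whose norm tends to zero do not change the limit.

We denote the quadratic Wasserstein distance by $d_2$. Convergence in $d_2$ is equivalent to weak convergence together with convergence of the second moments. A distribution on $\R^m$ is {\bf isotropic} if its mean is $0$ and its covariance matrix is the identity. An operator $U$ is {\bf centered} if $1U=0$ and $1U^*=0$.

\begin{definition} {\bf (Maximal profiles)} Let $\mathcal C_k$ be the set of distributions described in Theorem \ref{thmW}. Let $\mathcal C_k^{\rm bip}$ be the set of the measures $\frac12\D(X_1,Y_1)+\frac12\D(X_2,Y_2)$, where the pairs $(X_i,Y_i)$ are square integrable with values in $[-1,1]^k\times\R^k$, and
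\begin{equation}\label{condB}
\begin{gathered}
\E Y_1=\E Y_2=0,\qquad \Cov(X_1,Y_1)=\Cov(Y_2,X_2),\\
\Cov(Y_1)\preceq\Cov(X_2),\qquad\Cov(Y_2)\preceq\Cov(X_1).
\end{gathered}
\end{equation}
\end{definition}

\begin{lemma}\label{lemupper} The sets $\mathcal C_k$ and $\mathcal C_k^{\rm bip}$ are compact. If $A$ is a centered self-adjoint contraction, then $\mathcal S_k(A)\subseteq\mathcal C_k$. If $U$ is a centered contraction, then $\mathcal S_k(\Bip(U))\subseteq\mathcal C_k^{\rm bip}$.
\end{lemma}

\begin{proof} The second moments are uniformly bounded, which gives tightness. Since $X$ is bounded, the quantities $\E Y$, $\Cov(X)$ and $\Cov(X,Y)$ are continuous under weak limits, and the variance of $t\cdot Y$ is lower semicontinuous for every $t\in\R^k$. This proves compactness. The inequalities in (\ref{condC}) and (\ref{condB}) follow by applying the norm bound to linear combinations of the centered coordinates of $v$. The equalities follow from centeredness and from the definition of the adjoint.
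\end{proof}

\begin{definition} {\bf (Flexibility)} A sequence $A_n$ of centered self-adjoint contractions is flexible if the following holds. For every $m$, every isotropic $\mu$ on $\R^m$ and all $z_1,\dots,z_m\in\{-1,1\}$, there are functions $F_n=(F_{n,1},\dots,F_{n,m})$ with
$$d_2(\D(F_n),\mu)\to0\qquad\text{and}\qquad\|F_{n,i}A_n-z_iF_{n,i}\|_2\to0\quad(i\in[m]).$$
A sequence $U_n:L^2(\Omega_n)\to L^2(\Omega_n')$ of centered contractions is weakly flexible if for every $m$ and all isotropic $\mu,\mu'$ on $\R^m$ there are functions $F_n$ such that $d_2(\D(F_n),\mu)\to0$ and $\D(F_nU_n)\to\mu'$ weakly.
\end{definition}

A flexible sequence is weakly flexible. To see this, take independent $Z\sim\mu$ and $Z'\sim\mu'$, and assign the sign $\pm1$ to the coordinates of $(Z\pm Z')/\sqrt2$.

\begin{lemma}\label{lemcrit} {\bf (Convergence criterion)} If $A_n$ is flexible, then $d_H(\mathcal S_k(A_n),\mathcal C_k)\to0$ for every $k$. If $U_n$ is weakly flexible, then $d_H(\mathcal S_k(\Bip(U_n)),\mathcal C^{\rm bip}_k)\to0$ for every $k$.
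\end{lemma}

\begin{proof} By Lemma \ref{lemupper} it is enough to approximate each measure in a dense subset of $\mathcal C_k$ or $\mathcal C_k^{\rm bip}$. We can increase $\Cov(Y)$ by any positive semidefinite matrix by adding to $Y$ an independent centered vector which vanishes with probability close to $1$. Hence we may assume that the inequalities in (\ref{condC}) and (\ref{condB}) are equalities.

In the first case let $X^{\pm}=(X-\E X\pm Y)/2$. Then $\Cov(X^+,X^-)=0$. Let $Z^\pm$ be an orthonormal basis of the span of the coordinates of $X^\pm$, and write $X^\pm=M^\pm Z^\pm$ with matrices $M^\pm$. The vector $(Z^+,Z^-)$ is isotropic. Let $(F_n^+,F_n^-)$ be given by flexibility, with the sign $\pm1$ on the coordinates of $Z^\pm$, and let
$$u_n=\E X+M^+F_n^++M^-F_n^-.$$
We have $u_nA_n=M^+F_n^+-M^-F_n^-+o(1)$ in $L^2$, and so $\D(u_n,u_nA_n)\to\D(X,Y)$ in $d_2$. Truncating the coordinates of $u_n$ to $[-1,1]$ changes $u_n$ by $o(1)$ in $L^2$, and hence it changes $u_nA_n$ by $o(1)$ as well. This proves the first claim.

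In the second case $(X_1-\E X_1,Y_1)$ and $(Y_2,X_2-\E X_2)$ have the same covariance matrix. They can therefore be written as $(M_1Z,M_2Z)$ and $(M_1Z',M_2Z')$ with isotropic $Z,Z'$ in some $\R^m$. Let $F_n$ be given by weak flexibility and let $F_n'=F_nU_n$. We have $\|F_n'\|_2^2\le\|F_n\|_2^2\to m$, and weak convergence gives $\liminf\|F_n'\|_2^2\ge m$. It follows that $\D(F_n')\to\D(Z')$ in $d_2$ and
$$\|F_n'U_n^*-F_n\|_2^2\le\|F_n\|_2^2-\|F_n'\|_2^2\to0.$$
Let $u_n=\E X_1+M_1F_n$ on $\Omega_n$ and $u_n=\E X_2+M_2F_n'$ on $\Omega_n'$. Its image under $\Bip(U_n)$ is $M_2F_n+o(1)$ on $\Omega_n$ and $M_1F_n'$ on $\Omega_n'$. We finish by truncation as before.
\end{proof}

\section{Construction of the limit object}

The {\bf spectrum} of a function on a finite abelian group is the support of its Fourier transform. Theorem \ref{thmW} will follow from the next proposition, which is also needed for the convergence theorems.

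\begin{proposition}\label{propdisj} Let $\mu$ be isotropic on $\R^m$ and let $\varepsilon>0$. There are a number $l$ and a function $F:\{-1,1\}^l\to\R^m$ of mean zero such that $d_2(\D(F),\mu)\le\varepsilon$ and the coordinates of $F$ have pairwise disjoint spectra.
\end{proposition}

The Fourier coefficients of a random function with distribution $\mu$ are nearly Gaussian. Their empirical distribution is therefore almost invariant under sign changes of the coordinates, even if $\mu$ is not. We will take many copies of such a function and arrange for the coefficients that differ by sign changes to interfere with each other. We start with the combinatorics of this arrangement.

Let $V$ be a finite dimensional vector space over $\F_2$ and let $V^\times=V\setminus\{0\}$. For $a\in\F_2^m$ let $\sigma_a$ be a permutation of $V^\times$, with $\sigma_0$ the identity. The {\bf base forest} has vertex set $\F_2^m\times V^\times$, and its edges join $(0,\xi)$ to $(a,\sigma_a\xi)$ for $a\ne0$. Its components are stars, and every star has exactly one vertex in each set $\{a\}\times V^\times$.

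\begin{definition} {\bf (Lifts)} Let $R$ be a finite set of {\bf rows}, partitioned into nonempty sets $R_a$ $(a\in\F_2^m)$ of equal size. For $r\in R_a$ we say that $r$ has level $a$ and that $(r,\zeta)$ lies over $(a,\zeta)$. A lift is a graph on $R\times V^\times$ in which every edge lies over a base edge, and the edges over each base edge form a matching. Its components are called {\bf columns}. Each column projects injectively into a star, and it is {\bf full} if it projects onto the star.
\end{definition}

\begin{lemma}\label{lemglue} {\bf (Gluing)} For every $\delta>0$ there are a lift, finite vector spaces $H,H'$ over $\F_2$, an injection $x:R\to H$ and injective linear maps $\eta_r:V\to H'$ $(r\in R)$ with the following properties.
\begin{enumerate}
\item For $\zeta,\zeta'\in V^\times$ we have $\eta_r(\zeta)=\eta_{r'}(\zeta')$ if and only if $(r,\zeta)$ and $(r',\zeta')$ are in the same column.
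\item For every column $C$ there is an affine map $g_C:\F_2^m\to H$ such that $x(r)=g_C(a)$ whenever $(r,\zeta)\in C$ and $r\in R_a$.
\item Over each base vertex, at least a $1-\delta$ fraction of the vertices are in full columns.
\item $|R|\ge(1-\delta)|H|$.
\end{enumerate}
\end{lemma}

\begin{proof} We start with one row on each level and no edges. Let $x$ be any injection, and let the maps $\eta_r$ be the inclusions into a direct sum of copies of $V$. Then (1) and (2) hold. We treat the stars one after the other, and within each star we treat the edges one after the other. Fix an integer $K\ge2^m/\delta$.

\noindent{\bf Treating a star.}~Let $S$ be the current star, and let $r^S$ denote the unique vertex of $\{r\}\times V^\times$ that lies over $S$. While $S$ is being treated we maintain (1). In place of $x$ we maintain a map $\bar x$ from $R$ to a vector space and a map $\tau:R\to\F_2^m$ such that:
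\begin{itemize}
\item[(a)] $\bar x$ satisfies (2);
\item[(b)] $\bar x(r)=\bar x(r')$ if and only if $r^S$ and $r'^S$ are in the same column;
\item[(c)] if an edge joins rows $r\in R_0$ and $r'\in R_a$, then $\tau(r')-\tau(r)$ is $a$ when the edge lies over $S$, and it is $0$ otherwise.
\end{itemize}
At the beginning there are no edges over $S$, so we can take $\bar x=x$ and $\tau=0$. At the end we put $x=(\bar x,\tau)$. By (c), on a column over $S$ the map $\tau$ is the level plus a constant, and on every other column it is constant. Hence the new $x$ satisfies (2), and by (b) it is injective.

\noindent{\bf Treating an edge.}~Suppose that the current edge joins $(0,\xi)$ to $(a,\xi')$. The vertices over $(a,\xi')$ are still isolated. The new rows are the pairs $(k,\mathbf r)$ with
$$k\in[K],\qquad\mathbf r=(r_1,\dots,r_K)\in R_0^{k-1}\times R\times R_a^{K-k}.$$
The level of $(k,\mathbf r)$ is the level of $r_k$, so all new levels have $K|R_0|^K$ rows. If $k$ and the entries other than $r_k$ are fixed, then we get a copy of $R$. We put a copy of the old lift on it. In addition, for $1\le k<K$ and $\mathbf r\in R_0^k\times R_a^{K-k}$ we add an edge between
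$$((k,\mathbf r),\xi)\qquad\text{and}\qquad((k+1,\mathbf r),\xi').$$
These edges form a matching that covers a $1-1/K$ fraction of the vertices over both ends of the current edge. For the other base edges the covered fraction does not change.

The {\it word} of a new vertex $((k,\mathbf r),\zeta)$ is the sequence of the old columns that contain
\begin{equation}\label{word}
r_1^S,\dots,r_{k-1}^S,\ (r_k,\zeta),\ r_{k+1}^S,\dots,r_K^S.
\end{equation}
We claim that two new vertices are in the same column if and only if their words are equal. The word is clearly constant along edges. Conversely, assume that $((k,\mathbf r),\zeta)$ and $((k',\mathbf r'),\zeta')$ have the same word and $k\le k'$. An old column has at most one vertex over each base vertex, so $r_j=r_j'$ for $j<k$ and for $j>k'$. If $k'=k$, then the two vertices are connected inside one copy of the old lift. If $k'\ge k+2$, then the column in position $k+1$ has a vertex over $(a,\xi')$ and a vertex over $(0,\xi)$, which is impossible. If $k'=k+1$, then let $\mathbf r''$ be $\mathbf r$ with $r_k$ replaced by $r_k'$. The first vertex is connected to $((k,\mathbf r''),\xi)$ inside its copy, and the second is connected to $((k+1,\mathbf r''),\xi')$ inside its copy. These two are joined by an added edge, and the claim follows.

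We define the new vector $\eta_{(k,\mathbf r)}(\zeta)$ as the tensor product of the old vectors attached to the $K$ vertices in (\ref{word}). It is linear and injective in $\zeta$. Over $\F_2$ a tensor product of nonzero vectors determines its factors, so the claim gives (1). We also put
$$\bar x(k,\mathbf r)=(\bar x(r_1),\dots,\bar x(r_K)),\qquad\tau(k,\mathbf r)=ka+\sum_{j=1}^K\tau(r_j).$$
The word of $(k,\mathbf r)^S$ consists of the columns of $r_1^S,\dots,r_K^S$, so the claim gives (b). In particular $\bar x$ is constant on the columns over $S$. Every other column is a copy of an old one, and along it only the $k$-th entry of $\bar x$ changes. This gives (a). Property (c) is inherited by the copied edges, and it holds for the added edges because of the term $ka$.

\noindent{\bf Last part of the proof.}~When all stars have been treated, (1) and (2) hold. Over the center of a star, at most a $2^m/K$ fraction of the vertices miss an edge. Since the levels have equal size, we obtain (3).

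To achieve (4), let $P=x(R)$ and consider the subsets
$$\{u_1\}\times\dots\times\{u_{j-1}\}\times P\times\{u_{j+1}\}\times\dots\times\{u_N\}$$
of $H^N$, where $j\in[N]$ and $u_1,\dots,u_{j-1}\notin P$. They are disjoint affine copies of $P$, and they cover all but a $(1-|P|/|H|)^N$ fraction of $H^N$. We take $N$ large and place one copy of the lift on each of these sets. Each copy uses its own copy of $H'$ in a direct sum. This preserves (1), (2) and (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdisj}] Let $\delta>0$ be small. For $a\in\F_2^m$ let $D_a$ be the diagonal matrix with entries $(-1)^{a_i}$. By Lemma \ref{lemgauss} there are a space $V$, a function $f:V\to\R^m$ of mean zero with $d_2(\D(f),\mu)\le\delta$, and permutations $\sigma_a$ with
\begin{equation}\label{sym}
\sum_{\xi\in V^\times}|\hat f(\sigma_a\xi)-D_a\hat f(\xi)|^2\le\delta\qquad(a\in\F_2^m).
\end{equation}
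Apply Lemma \ref{lemglue}, and identify each vector space with its dual by a dot product. We define $F_0:H\times H'\to\R^m$ by
$$F_0(x(r),y)=\sum_{\zeta\in V^\times}\hat f(\zeta)(-1)^{\eta_r(\zeta)\cdot y}=f(\eta_r^Ty),$$
and by $F_0=0$ outside $x(R)\times H'$. Since $\eta_r^T$ is surjective, the distribution of $F_0$ on $x(R)\times H'$ is $\D(f)$. Hence $d_2(\D(F_0),\D(f))^2\le\delta\|f\|_2^2$ by (4).

We obtain $F$ from $F_0$ by changing the coefficient that belongs to the vertex $(r,\sigma_a\xi)$, where $r\in R_a$. The new coefficient is $D_a\hat f(\xi)$ if the vertex is in a full column, and it is $0$ otherwise. Parseval's identity in $y$, together with (3) and (\ref{sym}), gives $\|F-F_0\|_2^2\le\delta+\delta\|f\|_2^2$. Therefore $d_2(\D(F),\mu)\le\varepsilon$ if $\delta$ is small enough.

By (1), the columns $C$ have distinct nonzero labels $\eta(C)\in H'$. The Fourier transform of $F$ is supported on pairs $(u,\eta(C))$ with $C$ full. In particular $F$ has mean zero. If $C$ lies over the star with center $(0,\xi)$, then (2) gives
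$$\hat F_i(u,\eta(C))=\frac{\hat f_i(\xi)}{|H|}\sum_{a\in\F_2^m}(-1)^{a_i+u\cdot g_C(a)}.$$
This vanishes unless the linear part of $a\mapsto u\cdot g_C(a)$ is $a\mapsto a_i$, which happens for at most one $i$. Thus the spectra are disjoint. Finally, the group $H\times H'$ is isomorphic to $\{-1,1\}^l$ for some $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}] Almost surely, for every $l$, every assignment of signs to the nonempty subsets of $[l]$ occurs in (\ref{defW}) on some block of $l$ consecutive coordinates. Given $\mu$ and signs $z_i$, take $F$ from Proposition \ref{propdisj} and place it on a block where the signs are equal to $z_i$ on the spectrum of $F_i$. Then $F_iW=z_iF_i$. Hence the constant sequence $W$ is flexible, and Lemmas \ref{lemupper} and \ref{lemcrit} finish the proof.
\end{proof}

The same argument shows that the closure of $\mathcal S_k(\Bip(W))$ is $\mathcal C_k^{\rm bip}$. We obtain the following.

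\begin{corollary}\label{corcrit} Every flexible sequence converges to $W$. If $U_n$ is weakly flexible, then $\Bip(U_n)$ converges to $\Bip(W)$.
\end{corollary}

\begin{remark}\label{remrandom} {\bf (Random involutions)} The spectrum alone does not force this limit. Let $L$ be a uniformly random $\lfloor n/2\rfloor$-dimensional space of zero-sum vectors in $\R^n$. Let $A_n$ be the centered operator which is $1$ on $L$ and $-1$ on the zero-sum vectors orthogonal to $L$. A fixed sign vector is within $L^2$ distance $\varepsilon$ of $L$ with probability at most $(C\varepsilon)^{n/2-1}$, where $C$ is an absolute constant. For small $\varepsilon$ it follows that with high probability no sign vector is this close to $L$. Hence the measure $\frac12(\delta_{(1,1)}+\delta_{(-1,-1)})\in\mathcal C_1$ stays away from $\mathcal S_1(A_n)$.
\end{remark}

\section{Convolution operators with quasirandom eigenvalues}

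In this section $G_n$ is a sequence of finite abelian groups, written multiplicatively, with $|G_n|\to\infty$. We denote by $G_n[2]$ the subgroup of the elements of order at most $2$. Let $T_n^1,\dots,T_n^\kappa$ be real convolution operators on $G_n$ with uniformly bounded norms. Their {\bf eigenvalue function} $\lambda_n=(\lambda_n^1,\dots,\lambda_n^\kappa):\hat G_n\to\mathbb C^\kappa$ is defined by $\chi T_n^c=\lambda_n^c(\chi)\chi$. It satisfies $\lambda_n(\bar\chi)=\overline{\lambda_n(\chi)}$.

For characters $\xi_1,\dots,\xi_d$ and $a\in\Z^d$ we write $\xi^a=\prod_i\xi_i^{a_i}$. For a function $f$ on $\hat G_n$ let $\Delta_hf(\chi)=f(\chi h)\overline{f(\chi)}$. The Gowers norms \cite{Gow} are given by
$$\|f\|_{U^r}^{2^r}=\E_{\chi,h_1,\dots,h_r}\,\Delta_{h_1}\cdots\Delta_{h_r}f(\chi).$$

\begin{definition} {\bf (Quasirandom eigenvalues)} Let $\nu$ be a compactly supported probability measure on $\mathbb C^\kappa$. The sequence $\lambda_n$ is $\nu$-quasirandom if
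$$\Big\|g\circ\lambda_n-\int g\,d\nu\Big\|_{U^r}\to0$$
for every $r$ and every continuous function $g$.
\end{definition}

If $|f|\le1$, then $\|f\|_{U^r}^{2^r}\le\|f\|_1$. Hence bounded changes of $\lambda_n$ that tend to zero in measure do not affect quasirandomness. If $\lambda_n$ takes its values in $\supp\nu$ after such a change, then it is enough to test a set of functions $g$ that spans a dense subspace of $C(\supp\nu)$.

\begin{definition} {\bf (Richness)} Let $\Sigma\subset\R^\kappa$ be finite. The sequence $\lambda_n$ is $\Sigma$-rich if the following holds for every $d$, every $\delta>0$ and every map $z$ from the nonempty subsets of $[d]$ to $\Sigma$. For independent uniform characters $\xi_1,\dots,\xi_d$ of $G_n$, the probability of the event
\begin{equation}\label{rich}
|\lambda_n(\xi^a)-z(\supp a)|<\delta\quad\text{for all nonzero }a\in\{0,\pm1\}^d
\end{equation}
has positive lower limit as $n\to\infty$.
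\end{definition}

\begin{lemma}\label{lemrich} Assume that $|G_n[2]|$ is bounded or that every $G_n$ has exponent $2$. If $\lambda_n$ is $\nu$-quasirandom, then it is $\Sigma$-rich for every finite $\Sigma\subseteq\R^\kappa\cap\supp\nu$.
\end{lemma}

\begin{proof} In the first case let $a$ run through one vector from each pair $\pm a$ of nonzero vectors in $\{0,\pm1\}^d$. In the second case let it run through the nonzero vectors in $\{0,1\}^d$. By Lemma \ref{lemvn} the variables $\lambda_n(\xi^a)$ converge jointly to independent variables with distribution $\nu$. Since $\Sigma$ is real, the inequalities in (\ref{rich}) for these vectors $a$ imply all the others.
\end{proof}

\begin{theorem}\label{thmeig} {\bf (Almost eigenvectors with prescribed distribution)} Assume that $|G_n[2]|/|G_n|\to0$ or that every $G_n$ has exponent $2$. Assume that $\lambda_n$ is $\Sigma$-rich, and let $G_n'\le G_n$ be subgroups of bounded index. Let $\mu$ be isotropic on $\R^m$ and let $z_1,\dots,z_m\in\Sigma$. Then there are functions $F_n:G_n\to\R^m$ with the following properties.
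\begin{enumerate}
\item $\|F_{n,i}T_n^c-z_i^cF_{n,i}\|_2\to0$ for all $i\in[m]$ and $c\in[\kappa]$.
\item On every coset of $G_n'$ the mean of $F_n$ is zero, and the distribution of $F_n$ on the coset is at $d_2$-distance $o(1)$ from $\mu$.
\item $F_n(x^{-1})=F_n(x)$ for every $x\in G_n$.
\end{enumerate}
\end{theorem}

\begin{proof} Fix $\varepsilon>0$ and take $F:\{-1,1\}^l\to\R^m$ from Proposition \ref{propdisj}. Let $\Lambda_i$ be the spectrum of $F_i$, regarded as a family of nonempty subsets of $[l]$. Fix $\delta>0$ and take $s$ from Lemma \ref{lemsign}. If the groups have exponent $2$, then take $s=1$ instead. For $S\subseteq[l]\times[s]$ let $J(S)$ be the set of those $j$ for which $|S\cap(\{j\}\times[s])|$ is odd. Put $z(S)=z_i$ if $J(S)\in\Lambda_i$, and choose $z(S)\in\Sigma$ arbitrarily for the other sets. This is well defined because the families $\Lambda_i$ are disjoint.

Choose uniform independent characters $\xi_{jt}$ for $(j,t)\in[l]\times[s]$. If $a$ has an entry $\pm1$, then $\xi^a$ is uniform. If $a\ne0$ has entries in $\{0,\pm2\}$, then $\xi^a$ is trivial with probability $|G_n[2]|/|G_n|$. Hence with probability $1-o(1)$ each $\xi^a$ with nonzero $a\in\{0,\pm1\}^{l\times s}$ is nontrivial on $G_n'$. Outside the exponent $2$ case, the hypothesis of Lemma \ref{lemsign} also holds with probability $1-o(1)$. By richness, for every large $n$ we can fix characters that have these properties and satisfy (\ref{rich}).

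Define $\Psi:G_n\to\{-1,1\}^l$ by $\Psi_j=\sgn{\rm Re}\sum_t\xi_{jt}$, where $\sgn0=1$. Then $\Psi(x^{-1})=\Psi(x)$. For every nonempty $J\subseteq[l]$ there is a function $P_J$ with $\|w_J\circ\Psi-P_J\|_2\le\delta$ which is a linear combination of characters $\xi^a$ with $a\in\{0,\pm1\}^{l\times s}$ and $J(\supp a)=J$. This is Lemma \ref{lemsign}, and in the exponent $2$ case it is trivial.

In the next estimates the implied constants do not depend on $n$ or $\delta$. The function $P_J$ has mean zero on each coset of $G_n'$, so $w_J\circ\Psi$ has mean $O(\delta)$ there. It follows that on each coset the distribution of $\Psi$ is within $O(\delta)$ of the uniform distribution. If $J\in\Lambda_i$, then (\ref{rich}) gives $\|P_JT_n^c-z_i^cP_J\|_2\le\delta\|P_J\|_2$. Therefore
$$\|(F_i\circ\Psi)T_n^c-z_i^c\,F_i\circ\Psi\|_2=O(\delta).$$
We let first $\delta$ and then $\varepsilon$ tend to zero and take a diagonal sequence of the functions $F\circ\Psi$. Finally we subtract the means on the cosets. They tend to zero, and subtracting them preserves (3).
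\end{proof}

Lemma \ref{lemrich}, Theorem \ref{thmeig} and Corollary \ref{corcrit} give our general convergence theorem.

\begin{theorem}\label{thmconv} {\bf (Universality)} Assume that $|G_n[2]|$ is bounded or that every $G_n$ has exponent $2$. Let $T_n$ be centered self-adjoint convolution operators on $G_n$ with norm at most $1$. If their eigenvalue functions are $\nu$-quasirandom and $\pm1\in\supp\nu$, then $T_n$ action converges to $W$.
\end{theorem}

The condition on the groups allows all cyclic groups and all groups of odd order, as well as the vector spaces over $\F_2$.

\section{Examples}

In this section we prove Theorem \ref{thmex}. For a finite field $\F_Q$ with canonical additive character $\psi$, let
$$\gamma(\chi)=Q^{-1/2}\sum_{x\in\F_Q^*}\chi(x)\psi(x)$$
be the normalized Gauss sum. It has modulus $1$ for $\chi\ne1$. Negative powers of such sums will always mean powers of the complex conjugate. We need the following bound for hypergeometric sums.

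\begin{theorem}[Katz, {\cite[Theorem 8.4.2]{K90}}]\label{katz} Let $\alpha_1,\dots,\alpha_s,\beta_1,\dots,\beta_s$ be characters of $\F_Q^*$ such that $\alpha_i\ne\beta_j$ for all $i,j$. Then for every $t\in\F_Q^*$ we have
$$\Big|\E_\chi\ \chi(t)\prod_{i=1}^s\gamma(\chi\alpha_i)\overline{\gamma(\chi\beta_i)}\Big|\le sQ^{-1/2},$$
where $\chi$ runs through all characters of $\F_Q^*$.
\end{theorem}

Up to sign, $Q^s$ times this average is a trace of Frobenius on a middle extension sheaf of rank $s$ and weight $2s-1$. For the singular point $t=1$ see also \cite[pp.~161--162]{K88} and \cite[Lemma 4.2]{GS}.

We will use repeatedly that if $h_1,\dots,h_r$ are independent uniform elements of an abelian group of growing order, then the $2^r$ products $h^\omega$ with $\omega\in\{0,1\}^r$ are distinct with probability $1-o(1)$. For example, Theorem \ref{katz} with $t=1$ now gives
\begin{equation}\label{gaussunif}
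\|\gamma^e\|_{U^r}\to0\qquad(Q\to\infty)
\end{equation}
for every $r$ and every integer $e\ne0$.

\subsection{Paley graphs}

Let $q\equiv1\pmod4$. The Paley graph has vertex set $\F_q$, and two vertices are adjacent if their difference is a nonzero square. We identify $\F_q$ with its dual, and we let $\phi$ be the quadratic character. The eigenvalue of the fluctuation operator at $\xi\ne0$ is $(\pm\sqrt q\,\phi(\xi)-1)/(\sqrt q+1)$, where the sign depends only on $q$. If the $2^r$ sums $\omega\cdot h$ are distinct, then Weil's bound gives
$$\Big|\E_\xi\ \phi\Big(\prod_{\omega\in\{0,1\}^r}(\xi+\omega\cdot h)\Big)\Big|\le2^rq^{-1/2}.$$
Hence $\|\phi\|_{U^r}\to0$. The eigenvalues are therefore quasirandom with respect to the uniform measure on $\{-1,1\}$, and Theorem \ref{thmconv} applies.

\subsection{Polarity graphs and Hadamard matrices}

Let $d\ge2$ and $Q=q^{d+1}$, and let $\Tr$ be the trace from $\F_Q$ to $\F_q$. The points of ${\rm PG}(d,q)$ form the cyclic group $G=\F_Q^*/\F_q^*$. Let $\Pi(d,q)$ be the graph on $G$ in which $x$ and $y$ are adjacent if $\Tr(xy)=0$. We keep the loops, so the graph is regular.

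\begin{proposition}\label{propsinger} The operators $B(\Pi(d,q))$ converge to $W$ whenever $d\ge2$ and $Q\to\infty$.
\end{proposition}

\begin{proof} Let $D\subset G$ be the Singer set $\{\Tr=0\}$. Summing over the cosets of $\F_q^*$ shows that $\sqrt Q\,\gamma(\chi)=q\sum_{u\in D}\chi(u)$ for every nontrivial $\chi\in\hat G$. Let $T$ be the centered convolution operator with eigenvalue $\gamma(\chi)$ at $\chi\ne1$. The neighborhood of $x$ is $x^{-1}D$, and hence
$$(vB(\Pi(d,q)))(x)=(vT)(x^{-1}).$$
For any function $f$ on the characters of $\F_Q^*$ we have
$$\E_{\chi\in\hat G}f(\chi)=\sum_{t\in\F_q^*}\E_{\chi\in\widehat{\F_Q^*}}\ \chi(t)f(\chi).$$
Take $f=\Delta_{h_1}\cdots\Delta_{h_r}\gamma^e$ with $e\ne0$ and with distinct products $h^\omega$. By Theorem \ref{katz} the right-hand side is $O_{e,r}(qQ^{-1/2})=O_{e,r}(Q^{-1/6})$. Thus the eigenvalues of $T$ are quasirandom with respect to the uniform measure on the unit circle, and by Lemma \ref{lemrich} they are $\{-1,1\}$-rich. The almost eigenvectors of $T$ given by Theorem \ref{thmeig} are invariant under inversion, so they are almost eigenvectors of $B(\Pi(d,q))$ too. Hence this sequence is flexible.
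\end{proof}

The trace form has an orthonormal basis if $d=2$ or $q=2$ \cite{SL}. Thus $\Pi(2,q)$ is the Erd\H os--R\'enyi polarity graph, in which $x\sim y$ means $x\cdot y=0$. Its loops contribute only $q^{-1/2}$ in norm.

The graph $\Pi(r-1,2)$ is the orthogonality graph on $\F_2^r\setminus\{0\}$. Its fluctuation operator has the entries $2^{-r/2}\big((-1)^{x\cdot y}+(2^r-1)^{-1}\big)$. If $|v|\le1$, then this operator and the Sylvester--Hadamard matrix give values that differ by at most $2^{1-r/2}$ at every nonzero point. The point $0$ has measure $2^{-r}$, so the two sequences have the same limit.

\subsection{Unit distance graphs}

Two points of $\F_p^2$ are adjacent if their difference $(x,y)$ satisfies $x^2+y^2=1$. The eigenvalue of the adjacency matrix at $(a,b)\ne0$ is $\pm2\sqrt p\,\lambda(a,b)$, where
$$\lambda(a,b)=\frac1{2\sqrt p}\sum_{t\ne0}\psi\Big(t+\frac{a^2+b^2}{4t}\Big)\in[-1,1]$$
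and the sign depends only on $p$ \cite{MMST}. We show that $\lambda$ is quasirandom with respect to the semicircle distribution on $[-1,1]$. The largest nontrivial eigenvalue in absolute value is then $(2+o(1))\sqrt p$, and Theorem \ref{thmconv} applies.

We use the following case of \cite[Theorem 4.1]{FKM}. If $p>r$ and $f$ is the trace function of a geometrically irreducible middle extension sheaf on the affine line over $\F_p$, of weight $0$, rank at least $2$ and conductor $c$, then $\|f\|_{U^r}^{2^r}\le(5c)^{(r+1)2^r}/p$.

Let $g_e$ be the Chebyshev polynomial of the second kind of degree $e\ge1$, and fix $b$. Pull back the $e$-th symmetric power of the Kloosterman sheaf by $a\mapsto(a^2+b^2)/4$ and take its middle extension. Up to sign and outside at most two points, its trace function is $a\mapsto g_e(\lambda(a,b))$. The Kloosterman sheaf has geometric monodromy group ${\rm SL}_2$ \cite[Theorem 11.1]{K88}. This group is connected, so the pullback does not change it. Our sheaf is therefore geometrically irreducible of rank $e+1$, and its conductor is bounded in terms of $e$. It follows that $\|g_e(\lambda(\cdot,b))\|_{U^r}\to0$ uniformly in $b$. Lemma \ref{lembox}, applied to the subgroup $\F_p\times\{0\}$, gives $\|g_e\circ\lambda\|_{U^r}\to0$. This completes the proof of Theorem \ref{thmex}.

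\section{Projective planes and generalized polygons}

In this section we prove Theorem \ref{thmpoly}. Fix $\kappa\in\{1,2,3\}$. The graph $\Gamma_\kappa(q)$ is the building of the Chevalley group of type $A_2$, $B_2$ or $G_2$ over $\F_q$. Apart from $\pm(q+1)$, its largest eigenvalue in absolute value is $\sqrt{\kappa q}$ \cite[Section 6.5]{BCN}. We call the two color classes points and lines. Then $B(\Gamma_\kappa(q))=\Bip(U_q)$, where $U_q$ is the centered contraction that acts on functions of mean zero by
\begin{equation}\label{defU}
(FU_q)(L)=\frac1{\sqrt{\kappa q}}\sum_{x\in L}F(x).
\end{equation}
We have to show that $U_q$ is weakly flexible. {\it The plan is to map most of the polygon onto an affine plane, in such a way that the lines use only a $1/\kappa$ fraction of the directions, and these directions form a group.} The first step is the standard chart.

\begin{lemma}\label{lemchart} With a suitable naming of the two classes, there are a set $\mathcal P$ containing all but an $O(1/q)$ fraction of the points and a surjection $\pi:\mathcal P\to\F_q^{\kappa+1}$ with fibers of equal size such that the following holds. Every line that meets $\mathcal P$ meets it in $q$ points, and $\pi$ maps these onto an affine line. The $q+1$ lines through a point of $\mathcal P$ receive the $q+1$ directions $(a^\kappa,a^{\kappa-1}b,\dots,b^\kappa)$ with $(a:b)\in{\rm PG}(1,q)$.
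\end{lemma}

\begin{proof} We use the notation and the basic facts of \cite{Car}. Let $\alpha,\beta$ be the simple roots, with $\beta$ long. The positive roots other than $\alpha$ are $\beta+i\alpha$ for $0\le i\le\kappa$, and also $2\beta+3\alpha$ in type $G_2$. Their root groups generate the unipotent radical $N$ of the stabilizer of a vertex. This group acts simply transitively on the set $\mathcal P$ of the opposite vertices. In an $n$-gon we have $|\mathcal P|=q^{n-1}$, while a color class has $1+q+\dots+q^{n-1}$ elements.

If we identify $\mathcal P$ with $N$, then the lines meet it in the left cosets of the $q+1$ conjugates of the root group $X_\beta$ under the Levi factor. These conjugates are $X_{\beta+\kappa\alpha}$ and the groups $x_\alpha(t)X_\beta x_\alpha(-t)$ with $t\in\F_q$. Let $\pi$ be the quotient map by $X_{2\beta+3\alpha}$ in type $G_2$, and the identity in the other types. Its image is the vector group $\F_q^{\kappa+1}$. Since $\beta-\alpha$ is not a root, Chevalley's commutator formula gives
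$$\pi(x_\alpha(t)x_\beta(u)x_\alpha(-t))=u(1,\pm t,\dots,\pm t^\kappa).$$
The signs can be absorbed into the coordinates.
\end{proof}

\noindent{\bf The plane quotient.}~We define a two-dimensional commutative $\F_q$-algebra $E$ with unit group $G$, a subgroup $G'\supseteq\F_q^*$ of index $\kappa$, an affine line $\ell\subset E$ that avoids $0$, and a linear map $\pi_0:\F_q^{\kappa+1}\to E$. Every $q$ falls into one of two cases, and we may treat the corresponding subsequences separately.

{\it Case I: $\kappa$ divides $q-1$ or $q+1$.} Let $E=\F_q\times\F_q$ if $\kappa\mid q-1$, and let $E=\F_{q^2}$ otherwise. Then $G/\F_q^*$ is cyclic, and its order is divisible by $\kappa$. Let $G'=\F_q^*G^\kappa$ and $\ell=\{\Tr=1\}$. The direction of $\ell$ is spanned by a unit $u_0$ of trace zero. Choose $\theta\in E\setminus\F_q$, and let $\pi_0$ be the linear map with
$$\pi_0(a^\kappa,a^{\kappa-1}b,\dots,b^\kappa)=u_0(a+b\theta)^\kappa.$$

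{\it Case II: $\kappa$ is the characteristic of $\F_q$.} Let $E=\F_q[\iota]$ with $\iota^2=0$. Let $G'$ consist of the elements $a(1+(t^\kappa-t)\iota)$ with $a\in\F_q^*$ and $t\in\F_q$. Let $\ell=\F_q+\iota$, which has direction $u_0=1$. Let $\pi_0$ be the linear map with
$$\pi_0(1,t,\dots,t^\kappa)=1+(t^\kappa-t)\iota.$$

In both cases, all but at most two of the directions in Lemma \ref{lemchart} are mapped to directions of the form $yu_0$ with $y\in G'$, and each of these is obtained $\kappa$ times. In particular $\pi_0$ is surjective for large $q$. The lines of direction $yu_0$ that avoid $0$ are the lines $ay\ell$ with $a\in\F_q^*$. We conclude the following.

\begin{lemma}\label{lemquot} For a uniformly random line $L$ of the polygon, the distribution of $\pi_0\pi(L\cap\mathcal P)$ is within total variation distance $O(1/q)$ of the distribution of $y\ell$, where $y$ is uniform in $G'$.
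\end{lemma}

\noindent{\bf The convolution operators.}~Let $\zeta=e^{2\pi i/\kappa}$ and let $\phi$ be a character of $G$ with kernel $G'$. Let $D=\ell\cap G$, and let $D_c=\{u\in D:\phi(u)=\zeta^c\}$ for $c\in[\kappa]$. Put $\rho(1)=0$ and $\rho(\chi)=q^{-1/2}\sum_{u\in D}\chi(u)$ for $\chi\ne1$. Let $T^c$ be the real convolution operator on $G$ with eigenvalue function
\begin{equation}\label{lambdac}
\lambda^c(\chi)=\frac1\kappa\sum_{j=0}^{\kappa-1}\zeta^{-jc}\rho(\chi\phi^j).
\end{equation}
If $v$ has mean zero on every coset of $G'$, then
\begin{equation}\label{Tc}
(vT^c)(y)=q^{-1/2}\sum_{u\in D_c}v(yu).
\end{equation}
We denote the standard basis of $\R^\kappa$ by $e_1,\dots,e_\kappa$.

\begin{lemma}\label{lemnet} We have $|\rho|\le1$. The function $\lambda=(\lambda^1,\dots,\lambda^\kappa)$ is $\{\pm e_1,\dots,\pm e_\kappa\}$-rich as $q\to\infty$.
\end{lemma}

\begin{proof} Note that $\lambda(\chi)=\pm e_c$ if $\rho(\chi\phi^j)=\pm\zeta^{jc}$ for every $j$.

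{\it Case I.} Let $\gamma_E(\chi)=q^{-1}\sum_{u\in G}\chi(u)\psi(\Tr u)$. This is a normalized Gauss sum over $\F_{q^2}$, or a product of two normalized Gauss sums over $\F_q$. The set $D\cup\{u_0\}$ is a transversal of $G/\F_q^*$. If the restriction $\chi_0$ of $\chi$ to $\F_q^*$ is nontrivial, then this gives
$$\rho(\chi)=\gamma_E(\chi)\overline{\gamma(\chi_0)}.$$
If $\chi_0=1$ and $\chi\ne1$, then it gives $|\rho(\chi)|=q^{-1/2}$. Thus $|\rho|\le1$.

Let $f(\chi)=\prod_j\rho(\chi\phi^j)^{n_j}$, where the integers $n_j$ are not all zero. We estimate $\|f\|_{U^r}$ by Lemma \ref{lembox}, taking $h_1,\dots,h_r$ from the characters that are trivial on $\F_q^*$. With probability $1-o(1)$ the characters $\phi^jh^\omega$ are distinct. For $\chi_0\ne1$ the factors $\gamma(\chi_0)$ cancel from $\Delta_{h_1}\cdots\Delta_{h_r}f(\chi)$. What remains is the product of the terms $\gamma_E(\chi\phi^jh^\omega)^{\pm n_j}$, with as many conjugated factors as unconjugated ones. Its average over $\chi\in\hat G$ is $o(1)$ by Theorem \ref{katz}. (If $E=\F_q\times\F_q$, then the average splits into two averages. The shifts have the form $(\eta,\bar\eta)$, so they are distinct in each coordinate.)

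It follows that $(\rho(\chi\phi^j))_j$ is quasirandom with respect to the uniform measure on a product of $\kappa$ circles. By (\ref{lambdac}), the function $\lambda$ is quasirandom with respect to a measure whose support contains every $\pm e_c$. Since $|G[2]|\le4$, Lemma \ref{lemrich} applies.

{\it Case II.} Here $G[2]$ may be large, so we check richness directly. The characters of $G$ are $\chi_{\beta,\alpha}(a(1+s\iota))=\beta(a)\psi(\alpha s)$, where $\beta$ is a character of $\F_q^*$ and $\alpha\in\F_q$. We may take $\phi=\chi_{1,1}$. Since $D=\{a(1+a^{-1}\iota):a\ne0\}$, we have
$$\rho(\chi_{\beta,\alpha})=\gamma(\bar\beta)\beta(\alpha)\quad(\alpha\ne0),\qquad\rho(\chi_{\beta,0})=0.$$
Let $\xi_i=\chi_{\beta_i,\alpha_i}$ for $i\in[d]$ be independent and uniform. It is enough to verify (\ref{rich}) for the vectors $a\in\{0,\pm1\}^d$ whose first nonzero entry is $1$. For these vectors and for $0\le j<\kappa$ consider the polynomials $L_{a,j}(\alpha)=\sum_ia_i\alpha_i+j$ over $\F_\kappa$, and let $\mathcal L$ be the set of all of them. Distinct members of $\mathcal L$ are not proportional, and the polynomial $L_{a,j}$ determines $j$ and $\supp a$. With probability $1-o(1)$ none of them vanishes, and then
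\begin{equation}\label{caseII}
\rho(\xi^a\phi^j)=\gamma(\beta^{-a})\prod_{i=1}^d\beta_i(L_{a,j}(\alpha))^{a_i}.
\end{equation}

We claim that the variables $\gamma(\beta^{-a})$ and $\beta_i(L(\alpha))$, where $i\in[d]$ and $L\in\mathcal L$, are asymptotically independent and uniform on the circle. A monomial in them has the form
$$\prod_a\gamma(\beta^{-a})^{n_a}\prod_i\beta_i(R_i(\alpha)),\qquad\text{where }R_i=\prod_{L\in\mathcal L}L^{n_{i,L}}.$$
Suppose first that some $n_a$ is nonzero, and fix $\alpha$. The function $\beta_i\mapsto\beta_i(R_i(\alpha))$ is a character. We merge it with the factor that belongs to the $i$-th unit vector $a$. This does not change the $U^r$ norm of that factor for $r\ge2$. Now (\ref{gaussunif}) and Lemma \ref{lemvn}, applied to the cyclic group $\widehat{\F_q^*}$, show that the average is $o(1)$. Suppose next that all $n_a$ vanish but some $n_{i,L}$ does not. Then $R_i$ is a nonconstant rational function of bounded degree. The average over $\beta_i$ vanishes unless $R_i(\alpha)=1$, and this has probability $O(1/q)$. The claim follows.

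Now let a map $z$ be given. If $z(\supp a)=\pm e_c$ and $i=\min\supp a$, then we require $\beta_i(L_{a,j}(\alpha))$ to be close to $\pm\zeta^{jc}$. These requirements are consistent, because $L_{a,j}$ determines $j$ and $\supp a$. We require all the other variables to be close to $1$. By the claim the probability of this event is bounded away from zero. By (\ref{caseII}) it implies (\ref{rich}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpoly}] Let $\mu,\mu'$ be isotropic on $\R^m$. Take independent vectors $Z_1,\dots,Z_\kappa$ with distribution $\mu$. Independently of them, take $\kappa$ independent vectors with distribution $\mu'$, and mix them by an orthogonal $\kappa\times\kappa$ matrix to get $Z_1',\dots,Z_\kappa'$ with $\kappa^{-1/2}\sum_cZ_c'\sim\mu'$. The vectors $(Z_c\pm Z_c')/\sqrt2$ together form an isotropic vector in $\R^{2\kappa m}$. We assign the eigenvalue $\pm e_c$ to the coordinates of $(Z_c\pm Z_c')/\sqrt2$.

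In both cases $|G[2]|/|G|\to0$, so by Lemma \ref{lemnet} we can apply Theorem \ref{thmeig}. We obtain functions $f_c,f_c':G\to\R^m$ with $\|f_cT^c-f_c'\|_2\to0$. On each coset of $G'$ they have mean zero, and their joint distribution tends in $d_2$ to that of the vectors $Z_c,Z_c'$.

Define $f:E\to\R^m$ to be $f_c$ on the coset $\{\phi=\zeta^c\}$ and $0$ outside $G$. Let $F=f\circ\pi_0\circ\pi$ on $\mathcal P$, and let $F=0$ at the other points of the polygon. Then $F$ has mean zero and $d_2(\D(F),\mu)\to0$. Suppose that a line $L$ is mapped onto $y\ell$ with $y\in G'$. By (\ref{defU}) and (\ref{Tc}) we have
$$(FU_q)(L)=\frac1{\sqrt{\kappa q}}\sum_{c=1}^\kappa\sum_{u\in D_c}f_c(yu)=\frac1{\sqrt\kappa}\sum_{c=1}^\kappa(f_cT^c)(y).$$
For uniform $y\in G'$ the distribution of the right-hand side tends to $\mu'$. By Lemma \ref{lemquot} we get $\D(FU_q)\to\mu'$. Hence $U_q$ is weakly flexible, and Corollary \ref{corcrit} completes the proof.
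\end{proof}

\begin{corollary}\label{corint} {\bf (Intersection numbers)} Let $0<\alpha<1$, let $\mu$ be a distribution on $\R$, and let $L$ denote a uniformly random line of ${\rm PG}(2,q)$. There are point sets $S_q$ of density $\alpha+o(1)$ for which $(|S_q\cap L|-\E|S_q\cap L|)/\sqrt q$ converges in distribution to $\mu$ if and only if $\mu$ has mean zero and variance at most $\alpha(1-\alpha)$.
\end{corollary}

\begin{proof} The random variable in question is $1_{S_q}U_q$, so the condition is necessary. For sufficiency we may assume, as in Lemma \ref{lemcrit}, that the variance is exactly $\alpha(1-\alpha)$. Weak flexibility gives functions $F_q$ such that $\D(F_q+\alpha)$ tends to the Bernoulli distribution of mean $\alpha$ in $d_2$, and $\D(F_qU_q)\to\mu$. For $S_q=\{F_q+\alpha>1/2\}$ we have $\|F_q+\alpha-1_{S_q}\|_2\to0$.
\end{proof}

Our proofs depend on large abelian groups of symmetries, while the limit does not refer to any such structure. We do not know the answer to the following question.

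\begin{question} Do the fluctuation operators of arbitrary finite projective planes, Desarguesian or not, converge to $\Bip(W)$ as the order goes to infinity?
\end{question}

\section{Appendix (technical lemmas)}

\begin{lemma}\label{lemgauss} Let $\mu$ be isotropic on $\R^m$ and let $\delta>0$. There are a space $V=\F_2^d$, a function $f:V\to\R^m$ of mean zero with $d_2(\D(f),\mu)\le\delta$, and permutations $\sigma_a$ of $V^\times$ such that $\sigma_0$ is the identity and $(\ref{sym})$ holds.
\end{lemma}

\begin{proof} Let $n=|V|\to\infty$, and choose the values of $f$ independently from $\mu$. In probability we have $d_2(\D(f),\mu)\to0$ and $\hat f(0)\to0$. Let $c(\xi)=\sqrt n\hat f(\xi)$. For distinct $\xi,\xi'\in V^\times$ the distribution of $(c(\xi),c(\xi'))$ does not depend on $\xi,\xi'$. By the central limit theorem it tends to that of two independent standard Gaussian vectors. Chebyshev's inequality shows that the empirical distribution of $c$ on $V^\times$ tends to the standard Gaussian in probability. By Parseval's identity its second moment tends to $m$, so the convergence holds in $d_2$.

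The Gaussian is invariant under $D_a$. Hence the $d_2$-distance between the empirical distributions of $c$ and $D_ac$ tends to zero in probability. Between two empirical distributions with the same number of atoms there is an optimal coupling given by a permutation. This provides $\sigma_a$. Finally we subtract $\hat f(0)$ from $f$.
\end{proof}

The next proof uses the product that appears in McLeish's proof of the central limit theorem \cite{McL}.

\begin{lemma}\label{lemsign} For every $l$ and $\delta>0$ there is an $s$ with the following property. Let $\xi_{jt}$, $(j,t)\in[l]\times[s]$, be characters of a finite abelian group such that $\xi^a\ne1$ for every nonzero $a\in\{0,\pm1,\pm2\}^{l\times s}$. Let $\Psi_j=\sgn{\rm Re}\sum_t\xi_{jt}$, and let $J\subseteq[l]$. Then $\prod_{j\in J}\Psi_j$ is within $\delta$ in $L^2$ of a linear combination of characters $\xi^a$, where $a\in\{0,\pm1\}^{l\times s}$ and the $j$-th row of $a$ has an odd number of nonzero entries exactly when $j\in J$.
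\end{lemma}

\begin{proof} All limits below are taken as $s\to\infty$, and they are uniform in the group and the characters. Let
$$u_{jt}=\sqrt2\,{\rm Re}\,\xi_{jt},\qquad Z_j=s^{-1/2}\sum_tu_{jt},\qquad\Pi_j(y)=\prod_t(1+iyu_{jt}/\sqrt s)\quad(y\in\R).$$
We have $|\Pi_j(y)|\le e^{y^2}$, and the hypothesis gives $\E\,\Pi_j(y)=1$. The functions $u_{jt}^2-1={\rm Re}\,\xi_{jt}^2$ are pairwise orthogonal, so $s^{-1}\sum_tu_{jt}^2\to1$ in $L^2$. From $1+iv=\exp(iv+v^2/2+O(|v|^3))$ we obtain
\begin{equation}\label{mcl}
\|e^{-y^2/2}\Pi_j(y)-e^{iyZ_j}\|_2\to0
\end{equation}
for every fixed $y$. In particular $Z_j$ tends to the standard Gaussian in distribution.

Choose a finite sum $h(x)=\sum_yc_y\sin(yx)$ such that $|h|\le1$ and the distance of $h$ from $\sgn$ in the Gaussian $L^2$ norm is less than $\delta/(2l)$. A Fej\'er mean of a square wave with a long period will do. For large $s$ we then have $\|\prod_{j\in J}\Psi_j-\prod_{j\in J}h(Z_j)\|_2\le\delta/2$. Let
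$$P_j=\sum_yc_ye^{-y^2/2}\,{\rm Im}\,\Pi_j(y).$$
This is a linear combination of products of an odd number of distinct functions $u_{jt}$. It is bounded independently of $s$, and $\|P_j-h(Z_j)\|_2\to0$ by (\ref{mcl}). Hence $\prod_{j\in J}P_j$ is the required approximation for large $s$.
\end{proof}

The last two lemmas are variants of standard Cauchy--Schwarz inequalities for the Gowers norms \cite{Gow}.

\begin{lemma}\label{lemvn} Let $H$ be a finite abelian group with $|H[2]|\le C$. Let $a_0,\dots,a_r\in\{0,\pm1\}^d$ be nonzero vectors such that $a_0\ne\pm a_i$ for $i\ge1$. If $f_0,\dots,f_r$ are functions on $H$ bounded by $1$, then
$$\Big|\E_{\xi\in H^d}\prod_{i=0}^rf_i(\xi^{a_i})\Big|\le C\|f_0\|_{U^{r+1}}.$$
If all $a_i$ are in $\{0,1\}^d$, then this holds with $C=1$ in every finite abelian group.
\end{lemma}

\begin{proof} For $i\ge1$ the vectors $a_0$ and $a_i$ are linearly independent, so they have a nonzero $2\times2$ minor $c_i\in\{\pm1,\pm2\}$. This gives a vector $v_i\in\Z^d$ with $a_i\cdot v_i=0$ and $a_0\cdot v_i=c_i$. Replace $\xi_j$ by $\xi_j\prod_ih_i^{v_{ij}}$, where $h_1,\dots,h_r$ are independent and uniform in $H$. The $i$-th factor does not depend on $h_i$, and $\xi^{a_0}$ is uniform. By $r$ applications of the Cauchy--Schwarz inequality, the $2^r$-th power of the left-hand side is at most
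$$\E_h\big|\E_x\Delta_{h_1^{c_1}}\cdots\Delta_{h_r^{c_r}}f_0(x)\big|\le C^r\,\E_h\big|\E_x\Delta_{h_1}\cdots\Delta_{h_r}f_0(x)\big|\le C^r\|f_0\|_{U^{r+1}}^{2^r}.$$
For vectors in $\{0,1\}^d$ we have $c_i=\pm1$, and the factor $C^r$ is not needed.
\end{proof}

\begin{lemma}\label{lembox} If $H'$ is a subgroup of a finite abelian group $H$ and $f:H\to\mathbb C$, then
$$\|f\|_{U^r}^{2^r}\le\E_{h_1,\dots,h_r\in H'}\ \E_{x\in H}\,\Delta_{h_1}\cdots\Delta_{h_r}f(x).$$
\end{lemma}

\begin{proof} Every function $g$ on $H$ satisfies
$$\E_{h\in H}\E_x\Delta_hg(x)=|\E g|^2\le\E_x|\E_{h\in H'}g(xh)|^2=\E_{h\in H'}\E_x\Delta_hg(x).$$
We apply this to each of the $r$ directions in turn, taking $g$ to be the derivative of $f$ in the other $r-1$ directions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} \'A. Backhausz and B. Szegedy, Action convergence of operators and graphs, Canad. J. Math. 74 (2022), 72--121. Section numbers refer to arXiv:1811.00626.

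\bibitem{BS2} \'A. Backhausz and B. Szegedy, On the almost eigenvectors of random regular graphs, Ann. Probab. 47 (2019), 1677--1725.

\bibitem{BFHL} M. Borb\'enyi, P. T. Fekete, A. Hru\v skov\'a and A. Lamaison, Logarithmic convergence of finite projective planes, arXiv:2606.28890.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-regular graphs, Springer, 1989.

\bibitem{Car} R. W. Carter, Simple groups of Lie type, Wiley, 1972.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, An inverse theorem for Gowers norms of trace functions over $\F_p$, Math. Proc. Cambridge Philos. Soc. 155 (2013), 277--295; arXiv:1211.3282.

\bibitem{Gow} W. T. Gowers, A new proof of Szemer\'edi's theorem, Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{GS} C. G\"unther and K.-U. Schmidt, Merit factors of polynomials derived from difference sets, J. Combin. Theory Ser. A 145 (2017), 340--363; arXiv:1503.05858.

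\bibitem{Hr} A. Hru\v skov\'a, Limits of action convergent graph sequences with unbounded $(p,q)$-norms, arXiv:2210.10720.

\bibitem{Kah} J.-P. Kahane, Sur les polyn\^omes \`a coefficients unimodulaires, Bull. London Math. Soc. 12 (1980), 321--342.

\bibitem{K88} N. M. Katz, Gauss sums, Kloosterman sums, and monodromy groups, Ann. of Math. Studies 116, Princeton University Press, 1988.

\bibitem{K90} N. M. Katz, Exponential sums and differential equations, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{LTW} D. Leung, B. Toner and J. Watrous, Coherent state exchange in multi-prover quantum interactive proof systems, Chicago J. Theoret. Comput. Sci. (2013), Article 11.

\bibitem{McF} R. L. McFarland, A family of difference sets in non-cyclic groups, J. Combin. Theory Ser. A 15 (1973), 1--10.

\bibitem{McL} D. L. McLeish, Dependent central limit theorems and invariance principles, Ann. Probab. 2 (1974), 620--628.

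\bibitem{MMST} A. Medrano, P. Myers, H. M. Stark and A. Terras, Finite analogues of Euclidean space, J. Comput. Appl. Math. 68 (1996), 221--238.

\bibitem{NW} Z. L. Nagy and Zs. Weiner, Balanced intersection size distributions in finite geometries and vector spaces, arXiv:2605.23644.

\bibitem{NR} J. Ne\v set\v ril and V. R\"odl, Simple proof of the existence of restricted Ramsey graphs by means of a partite construction, Combinatorica 1 (1981), 199--202.

\bibitem{OAI} OpenAI, Ultraflat real Littlewood polynomials, preprint, October 2026, github.com/openai/math.

\bibitem{Sch} K.-U. Schmidt, Asymptotically optimal Boolean functions, J. Combin. Theory Ser. A 164 (2019), 50--59.

\bibitem{SL} G. Seroussi and A. Lempel, Factorization of symmetric matrices and trace-orthogonal bases in finite fields, SIAM J. Comput. 9 (1980), 758--767.

\bibitem{Sp} J. Spencer, Coloring the projective plane, Discrete Math. 73 (1988/89), 213--220.

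\end{thebibliography}

\end{document}
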